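\documentclass[prl,nopacs,twocolumn,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Optimal Dimension Bound on the Thermodynamics of Quantum Jump Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly an open quantum system with $d$ levels can suppress its rare trajectories. For every Lindblad dynamics and every integer-valued count of quantum jumps, we prove that the dynamical free energy obeys an explicit strengthening of convexity that depends only on $d$. It follows that the whole large-deviation function of the number of jumps is bounded by $d$ times the mean jump rate times a universal function. We construct systems that attain both bounds as $d\to\infty$. The proof combines the quantum mapping from rare to typical trajectories with operator monotone functions.
\end{abstract}

\maketitle

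\noindent
{\em Introduction.}
The curvature of an equilibrium free energy measures how readily a system fluctuates. The large-deviation (LD) method extends this idea from configurations to trajectories \cite{Touchette}. Garrahan and Lesanovsky brought it to open quantum systems \cite{GL}. They described the statistics of quantum jumps by a convex dynamical free energy $\theta(s)$, computed it for three models, and mapped the rare trajectories of one system onto the typical trajectories of another. The formalism has since been made rigorous \cite{JPW,HG}, and the mapping is now known as the quantum Doob transform \cite{Doob}. Convexity alone, however, places no limit on how improbable a rare trajectory can be.

For classical Markov processes such limits are known in terms of dissipation, activity and network size \cite{Gingrich,PBS,Garrahan17}. The quantum bounds on LD functions that we know of need detailed information about the dynamics, such as the waiting-time distributions of a reset process \cite{CJG}, or a spectral gap for bounds in the opposite direction \cite{GGG,BGGG}. Far tails have been computed for particular atoms \cite{Liu}. The role of the Hilbert space dimension $d$ has been studied for the variance of a single waiting time. Its inverse relative variance is at most $d$ classically \cite{AS}, and can grow essentially as $d^2$, but no faster, in quantum clocks \cite{Woods,YR,Olamaei}. These results do not control rare events. Nor do they cover correlations between jumps, which can greatly improve long-time precision \cite{Meier}.

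In this Letter we find the optimal dimension bound on the convexity of $\theta(s)$, and with it the optimal bound on the full LD function. The bounds hold for every $d$, with arbitrary correlations between jumps and arbitrary unobserved channels, and they are attained as $d\to\infty$. We discuss three examples: (i) the scale-invariant 2-level system of Ref.~\cite{GL}; (ii) a classical ring, which fixes the size of the quantum advantage; and (iii) a coherent chain, which proves optimality. We then derive the bound from the mapping of rare trajectories to typical ones.

\medskip
\noindent
{\em Formalism.}
Consider a $d$-level system with Hamiltonian $H$ and Lindblad operators $L_\mu$, and write $G=-iH-\frac12\sum_\mu L_\mu^\dagger L_\mu$. Each jump of type $\mu$ adds an integer $c_\mu$ to a counter $K$. Unobserved channels have $c_\mu=0$, and negative $c_\mu$ describe currents. The generating function of $K$ is $\langle e^{-sK}\rangle_t={\rm Tr}[e^{t{\cal W}_s}\rho]$, where
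\begin{equation}
{\cal W}_s(\rho)=G\rho+\rho G^\dagger+\sum_\mu e^{-sc_\mu}L_\mu\rho L_\mu^\dagger .
\label{Ws}
\end{equation}
Let $\theta(s)$ be the largest real part of an eigenvalue of ${\cal W}_s$. It is convex, with $\theta(0)=0$, and it is nonincreasing if all $c_\mu\ge0$.

The system is irreducible if $G$ and the $L_\mu$ have no common nontrivial invariant subspace. In that case the Perron--Frobenius theorem for positive maps shows that $\theta(s)$ is a simple eigenvalue, analytic in $s$, and that the adjoint ${\cal W}_s^*$ has a corresponding eigenmatrix $l_s>0$ \cite{EHK,JPW}. Then $K/t$ obeys an LD principle with rate function
\begin{equation}
\varphi(k)=\sup_s\,[-sk-\theta(s)] .
\label{Legendre}
\end{equation}
We write $k(s)=-\theta'(s)$, and $k_0=k(0)$ for the mean rate. Any system becomes irreducible when we add unobserved jumps $\sqrt\epsilon\,|a\rangle\langle b|$ between all basis states. As $\epsilon\to0$, the change in $\theta$ vanishes uniformly on bounded intervals.

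Positivity of $e^{t{\cal W}_s}$ gives two comparison rules, valid for $X>0$ and for nonzero $R\ge0$:
\begin{equation}
\begin{aligned}
{\cal W}_s^*(X)\le\lambda X\ &\Rightarrow\ \theta(s)\le\lambda,\\
{\cal W}_s(R)\ge\lambda R\ &\Rightarrow\ \theta(s)\ge\lambda .
\end{aligned}
\label{compare}
\end{equation}

Our bound is built from the logistic density and its periodization,
\[
g(u)=\frac{1}{4\cosh^2(u/2)},\qquad g_\delta(u)=\sum_{j\in\mathbb Z}g(u+j\delta).
\]
For $0\le\alpha\le1$ define
\begin{equation}
\beta_\delta(\alpha)=\int_{(1-\alpha)\delta/2}^{(1+\alpha)\delta/2}g_\delta(u)\,du .
\label{beta}
\end{equation}
Poisson summation gives
\begin{equation}
\delta\,g_\delta(u)=1+2\sum_{n\ge1}\frac{2\pi^2n/\delta}{\sinh(2\pi^2n/\delta)}\cos\frac{2\pi nu}{\delta}.
\label{Poisson}
\end{equation}
Since $g_\delta$ is an even elliptic function of order two, it is strictly monotone on $[0,\delta/2]$, and by (\ref{Poisson}) it decreases there. Hence $\beta_\delta$ is strictly convex. It runs from $0$ to $1$, so $\beta_\delta(\alpha)<\alpha$ for $0<\alpha<1$. Its slopes at $\alpha=0$ and $\alpha=1$ are $\delta A(\delta)$ and $\delta B(\delta)$, where
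\[
A(\delta)=g_\delta(\delta/2),\qquad B(\delta)=g_\delta(0).
\]

\smallskip
\noindent
{\bf Theorem.}
{\em (a) Take any $d$-level system and any $s_0\ne s_1$ with $\theta(s_0)\le\theta(s_1)$, and put $\delta=|s_1-s_0|/d$. For $0\le\alpha\le1$,}
\begin{multline}
\theta\big((1-\alpha)s_0+\alpha s_1\big)\\
\le\theta(s_0)+\beta_\delta(\alpha)\,[\theta(s_1)-\theta(s_0)] .
\label{main}
\end{multline}
{\em (b) For every $\delta>0$ there is a sequence of $d$-level systems, with all $c_\mu=1$, for which}
\begin{equation}
\lim_{d\to\infty}\theta(-\alpha d\delta)=\beta_\delta(\alpha),\qquad 0\le\alpha\le1 .
\label{sharp}
\end{equation}

Ordinary convexity is (\ref{main}) with $\alpha$ in place of $\beta_\delta(\alpha)$. Part (b), with $s_0=0$ and $s_1=-d\delta$, shows that $\beta_\delta(\alpha)$ cannot be lowered at any $\delta$ or $\alpha$.

To state the consequence for rare trajectories, set $\Theta(0)=0$ and, for $\delta>0$,
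\begin{gather}
\Theta(-\delta)=1/A(\delta),\qquad \Theta(\delta)=-1/B(\delta),\nonumber\\
\Phi(r)=\sup_x\,[-xr-\Theta(x)] .\nonumber
\end{gather}

\noindent
{\bf Corollary.}
{\em Every irreducible $d$-level system with $c_\mu\ge0$ and $k_0>0$ satisfies, for all real $s$ and all $k\ge0$,}
\begin{equation}
\theta(s)\ge dk_0\,\Theta(s/d),\qquad
\varphi(k)\le dk_0\,\Phi(k/k_0).
\label{cor}
\end{equation}
{\em For each fixed $x$ and $r\ge0$, as $d\to\infty$,}
\begin{equation}
\inf\frac{\theta(dx)}{dk_0}\to\Theta(x),\qquad
\sup\frac{\varphi(rk_0)}{dk_0}\to\Phi(r),
\label{corsharp}
\end{equation}
{\em where the infimum and supremum run over these systems.}

\smallskip
To obtain (\ref{cor}), differentiate (\ref{main}) at $\alpha=0$ and at $\alpha=1$. For $s_1<s_0$ this gives
\begin{equation}
\frac{k(s_0)}{A(\delta)}\le\frac{\theta(s_1)-\theta(s_0)}{d}\le\frac{k(s_1)}{B(\delta)} .
\label{ends}
\end{equation}
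The first inequality with $s_0=0$, and the second with $s_1=0$, give the bound on $\theta$. Equation (\ref{Legendre}) then gives the bound on $\varphi$. We prove (\ref{corsharp}) in example (iii).

Thus the exponent of the probability of a fixed relative deviation grows at most linearly in $d$. A Gaussian extrapolation from the $d^2$ precision of quantum clocks would wrongly predict quadratic growth.

The limiting forms of $\Phi$ are simple. At large $\delta$ we have $A\sim2e^{-\delta/2}$ and $B\downarrow1/4$. At small $\delta$, Eq.~(\ref{Poisson}) gives $\Theta(x)+x\sim8\pi^2e^{-2\pi^2/|x|}$. Therefore
\begin{equation}
\begin{aligned}
\Phi(0)&=4,\\
\Phi(r)&\sim 2r\ln r &&(r\to\infty),\\
\Phi(r)&\sim\frac{2\pi^2|r-1|}{\ln(1/|r-1|)} &&(r\to1).
\end{aligned}
\label{limits}
\end{equation}
In particular, the probability of a long dark period decays at a rate of at most $4dk_0$, and the constant $4$ is optimal.

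\medskip
\noindent
{\em (i) 2-level system.}
At a special value of its decay rate, the resonantly driven atom of Ref.~\cite{GL} has
\begin{equation}
\theta(s)=\nu k_0\,(e^{-s/\nu}-1)
\label{CMP}
\end{equation}
with $\nu=3$. Its Mandel parameter $Q(s)=-\theta''/\theta'-1$ equals $1/\nu-1$ at every $s$, which expresses a scale invariance of the trajectories.

The theorem limits such behavior in any system with $c_\mu\ge0$. Since $1+Q=-k'/k$, Eq.~(\ref{ends}) implies
\begin{equation}
\int_{s_1}^{s_0}[1+Q(s)]\,ds\ \ge\ \ln\frac{B(\delta)}{A(\delta)} .
\label{Mandel}
\end{equation}
For large $\delta$ the right side is $\delta/2+O(1)$. Hence every scale-invariant point of a $d$-level system has $\nu\le2d$. Stronger antibunching than this can occur only over a limited range of $s$.

\medskip
\noindent
{\em (ii) Classical ring.}
A particle that hops one way round a ring of $d$ sites at a uniform rate, with one bond counted, has the free energy (\ref{CMP}) with $\nu=d$. Its rate function is $dk_0\Phi_{\rm cl}(k/k_0)$, where
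\[
\Phi_{\rm cl}(r)=r\ln r-r+1 .
\]
No classical $d$-state process with the same $k_0$ has a larger rate function. For renewal processes this follows from the extremality of the Erlang distribution \cite{OCinneide}, and related results hold for currents \cite{PBS}. We give a short general proof at the end.

The largest possible quantum advantage in the exponent is therefore $\Phi(r)/\Phi_{\rm cl}(r)$ at large $d$. By (\ref{limits}) it equals $4$ for dark periods, tends to $2$ for very bright periods, and diverges as $r\to1$.

\medskip
\noindent
{\em (iii) Coherent chain.}
We now prove part (b). Fix $\delta>0$, take $d$ large, and set
\[
w=\lceil d^{3/4}\rceil,\qquad \gamma=d^{-2},\qquad \eta=\frac{d\delta}{d-2w},
\]
so that $\eta\to\delta$. On sites $j=1,\dots,d$ let
\begin{equation}
H_{jl}=\frac{i}{2\sinh[(l-j)\eta/2]}\quad(l\ne j),\qquad H_{jj}=0 .
\label{H}
\end{equation}
The jump operators, all counted, are $\sqrt{\gamma/w}\,|a\rangle\langle b|$ with $a\le w$ and $b>d-w$. Let $P_{\rm L}$ and $P_{\rm R}$ project on the first and last $w$ sites. Then $G=-iH-\gamma P_{\rm R}/2$, and each jump resets the state to $P_{\rm L}/w$.

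We first bound $\theta$ from above. Let $X={\rm diag}(e^{\eta j})$ and $\zeta_j=e^{\eta j/2}$. Equation (\ref{H}) gives $i[H,X]=X-|\zeta\rangle\langle\zeta|\le X$. As shown after Lemma~1 below, this implies
\begin{equation}
i[H,X^\alpha]\le\beta_\eta(\alpha)X^\alpha,\qquad 0\le\alpha\le1 .
\label{chain}
\end{equation}
At $s=-\alpha d\delta$ the dissipative part of ${\cal W}_s^*(X^\alpha)$ is
\[
\gamma P_{\rm R}\left[e^{\alpha d\delta}\,{\rm Tr}(P_{\rm L}X^\alpha)/w-X^\alpha\right]\le0,
\]
because $d\delta+\eta w=\eta(d-w)$. By (\ref{compare}),
\begin{equation}
\theta(-\alpha d\delta)\le\beta_\eta(\alpha).
\label{upper}
\end{equation}

For the lower bound we follow a wave packet. Fix $0<\alpha<1$ and abbreviate $\beta=\beta_\eta(\alpha)$ and $v=\beta_\eta'(\alpha)/\eta>0$. The constants below may depend on $\alpha$ and $\delta$, but not on $d$. The matrix $G_\alpha=X^{\alpha/2}GX^{-\alpha/2}$ obeys $G_\alpha+G_\alpha^\dagger\le\beta$ by (\ref{chain}), so
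\begin{equation}
\|e^{tG_\alpha}\|\le e^{\beta t/2}.
\label{prop}
\end{equation}
Its diagonal is $-\gamma P_{\rm R}/2$. Its off-diagonal entries are $h_{l-j}$, where
\[
h_n=\frac{e^{-\alpha\eta n/2}}{2\sinh(\eta n/2)}
\]
decays exponentially in $|n|$. Inserting the expansion $g(u)=\sum_{n\ge1}(-1)^{n+1}ne^{-nu}$, valid for $u>0$, into (\ref{beta}) gives
\[
\beta=2\sum_{n\ge1}(-1)^{n+1}\frac{\sinh(\alpha\eta n/2)}{\sinh(\eta n/2)} .
\]
This formula and its $\alpha$ derivative say that
\begin{equation}
\sum_{n\ne0}(-1)^nh_n=\frac\beta2,\qquad \sum_{n\ne0}(-1)^nnh_n=-v .
\label{sums}
\end{equation}

Choose a nonzero smooth real function $\chi$ with compact support in $(0,1)$. For $0\le t\le T=(d-w)/v$ define
\[
y_j(t)=(-1)^je^{\beta t/2}\,\chi\!\left(\frac{j-vt}{w}\right).
\]
This packet stays inside the chain and starts in the range of $P_{\rm L}$. For large $d$ it lies in the range of $P_{\rm R}$ when $T-1\le t\le T$. Uniformly in $t$ we have $\|y(t)\|^2=e^{\beta t}w\,[\int\chi^2+o(1)]$.

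Expand $\chi$ to first order in $n/w$ in the product $G_\alpha y$. By (\ref{sums}) the two leading terms equal $\dot y$. The Taylor remainder is controlled by $\sum_nn^2|h_n|<\infty$, and so
\[
\|\dot y-G_\alpha y\|\le C(w^{-2}+\gamma)\,e^{\beta t/2}\|y(0)\| .
\]
Duhamel's formula, Eq.~(\ref{prop}) and $T=O(d)$ now give
\[
\|e^{tG_\alpha}y(0)-y(t)\|\le C'd^{-1/2}e^{\beta t/2}\|y(0)\| .
\]

Put $\phi=X^{-\alpha/2}y(0)$, so that $\|\phi\|\le\|y(0)\|$. For large $d$ and $T-1\le t\le T$ we obtain
\[
\|P_{\rm R}e^{tG}\phi\|^2\ge\tfrac12e^{\beta t-\alpha\eta d}\|\phi\|^2 .
\]
Since $P_{\rm L}\ge|\phi\rangle\langle\phi|/\|\phi\|^2$, the matrix
\[
R=\int_0^\infty e^{-\beta t}\,e^{tG}\,\frac{P_{\rm L}}{w}\,e^{tG^\dagger}dt
\]
satisfies $\gamma{\rm Tr}(P_{\rm R}R)\ge(\gamma/2w)e^{-\alpha\eta d}$. Integration by parts shows that
\[
{\cal W}_s(R)=\beta R+\left[e^{-s}\gamma{\rm Tr}(P_{\rm R}R)-1\right]P_{\rm L}/w .
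\]
By (\ref{compare}), $\theta(s)\ge\beta_\eta(\alpha)$ whenever
\[
-s\ge\alpha\eta d+\ln(2w/\gamma)=\alpha d\delta+o(d).
\]
Hence $\liminf_d\theta(-\alpha d\delta)\ge\beta_\delta(\alpha')$ for all $0<\alpha'<\alpha\le1$. Letting $\alpha'\uparrow\alpha$ and using (\ref{upper}) proves (\ref{sharp}).

To prove (\ref{corsharp}), build the chain with a parameter $\delta'>\delta$. Add unobserved noise to make it irreducible, weak enough to preserve (\ref{sharp}). Convergence of convex functions implies convergence of derivatives, so
\[
d\delta'\,k(-\alpha d\delta')\to\beta_{\delta'}'(\alpha),\qquad 0<\alpha<1 .
\]
Let $\alpha_\pm=(1\pm\delta/\delta')/2$. The mapping (\ref{Doob}) below, applied at $s_0=-\alpha_\mp d\delta'$, produces an irreducible $d$-level system with
\[
\frac{\tilde\theta(\mp d\delta)}{d\tilde k_0}\to
\pm\,\delta'\,\frac{\beta_{\delta'}(\alpha_+)-\beta_{\delta'}(\alpha_-)}{\beta'_{\delta'}(\alpha_\mp)} .
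\]
As $\delta'\downarrow\delta$ the right side tends to $\Theta(\mp\delta)$. Together with (\ref{cor}) this is the first limit in (\ref{corsharp}). By (\ref{Legendre}), the lower limit of the second quantity in (\ref{corsharp}) is then at least $-xr-\Theta(x)$ for every $x$, which proves the second limit.

\medskip
\noindent
{\em Mapping of rare trajectories and proof of the bound.}
It remains to prove part (a). We may assume $0<\alpha<1$ and $\theta(s_0)<\theta(s_1)$, since the other cases follow from convexity. By continuity we may also assume irreducibility. With $l=l_{s_0}$, the mapping of Refs.~\cite{GL,Doob} reads
\begin{equation}
\begin{aligned}
\tilde G&=l^{1/2}\left[G-\tfrac12\theta(s_0)\right]l^{-1/2},\\
\tilde L_\mu&=e^{-s_0c_\mu/2}\,l^{1/2}L_\mu l^{-1/2}.
\end{aligned}
\label{Doob}
\end{equation}
The eigenvalue equation for $l$ gives $\tilde G^\dagger+\tilde G+\sum_\mu\tilde L_\mu^\dagger\tilde L_\mu=0$, so this is again a physical $d$-level system. Its tilted generator is similar to ${\cal W}_{s_0+s}-\theta(s_0)$, and thus $\tilde\theta(s)=\theta(s_0+s)-\theta(s_0)$.

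We can therefore take $s_0=0$. Write
\[
X=l_{s_1},\quad\lambda=\theta(s_1)>0,\quad z=e^{-s_1},\quad\Delta=|s_1|=d\delta .
\]
We seek a function $f$ such that $f(X)$ can be used in (\ref{compare}) at the field $\alpha s_1$. The choice $f(x)=x^\alpha$ would only reproduce convexity. We gain by making $f$ unusually flat at the $d$ eigenvalues of $X$.

The first step uses the parallel-sum inequality that underlies the theory of operator means \cite{AD,KA}.

\smallskip
\noindent
{\bf Lemma 1.}
{\em Let $f(x)=\int_{(0,\infty)}\frac{x}{x+\tau}\,m(d\tau)$ be finite for $x>0$, with $m$ a positive measure. Suppose $X>0$, $z_\mu>0$, and}
\begin{align*}
G^\dagger+G+\textstyle\sum_\mu L_\mu^\dagger L_\mu&\le0,\\
G^\dagger X+XG+\textstyle\sum_\mu z_\mu L_\mu^\dagger XL_\mu&\le\lambda X .
\end{align*}
{\em Then}
\begin{equation}
G^\dagger f(X)+f(X)G+\sum_\mu L_\mu^\dagger f(z_\mu X)L_\mu\le\lambda Xf'(X).
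\label{L1}
\end{equation}

\noindent
{\em Proof.}
By linearity it suffices to take $f(x)=x/(x+\tau)$. Put $M=f(X)$ and $N=1-M$, so that $XN/\tau=M$. Multiply the first hypothesis on both sides by $M$, the second on both sides by $N/\sqrt\tau$, and add.

The terms containing $G^\dagger$ sum to $(M+N)G^\dagger M=G^\dagger M$, and those containing $G$ sum to $MG$. The right side is $\lambda NXN/\tau=\lambda Xf'(X)$.

For the jump terms, the Cauchy--Schwarz inequality in the eigenbasis of $X$ gives, for any vectors $a,b$,
\[
\|a\|^2+\langle b,z_\mu Xb\rangle/\tau\ge\langle a+b,f(z_\mu X)(a+b)\rangle .
\]
Taking $a=L_\mu M\phi$ and $b=L_\mu N\phi$ for arbitrary $\phi$ shows that the $\mu$th jump term is at least $L_\mu^\dagger f(z_\mu X)L_\mu$. $\square$

\smallskip
Call $\xi:\mathbb R\to[0,1]$ admissible if it is measurable and $\Delta$-periodic, with mean $\alpha$. For such $\xi$ define
\[
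\ln f(x)=\int_{-\infty}^\infty\left[\frac{x}{x+e^t}-\frac1{1+e^t}\right]\xi(t)\,dt .
\]
Differentiation gives
\begin{equation}
\frac{xf'(x)}{f(x)}=\psi(\ln x),\qquad\psi=g*\xi .
\label{logder}
\end{equation}
The convolution $\psi$ is $\Delta$-periodic with mean $\alpha$. Hence
\begin{equation}
f(e^{n\Delta}x)=e^{n\alpha\Delta}f(x),\qquad n\in\mathbb Z .
\label{quasi}
\end{equation}

The function $f$ is analytic off the negative real axis and positive for $x>0$. For ${\rm Im}\,x>0$ we have $0\le{\rm Im}\ln f(x)\le\arg x$, because $\xi\equiv1$ would give $f(x)=x$. A function with these properties has the form required in Lemma~1 plus a term $a+bx$ (Ref.~\cite{SSV}, Chap.~6). Equation (\ref{quasi}) forces $a=b=0$.

As a first case, let $\xi$ be the indicator of the intervals of length $\alpha\delta$ centered at the points $(j+\frac12)\delta$. Then $\psi(j\delta)=\beta_\delta(\alpha)$ and $f(e^{j\delta})=e^{\alpha j\delta}$. With $\delta$ replaced by $\eta$, $G=-iH$, $\lambda=1$ and no jump operators, Lemma~1 becomes (\ref{chain}). The cases $\alpha=0,1$ of (\ref{chain}) are immediate.

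The second step shows that this equally spaced spectrum is the worst one. The statement belongs to the family of results on the optimality of equidistant quadrature \cite{Hoa,Babenko}. We give a direct proof, using a pole expansion of the type found in Ref.~\cite{AMM}.

\smallskip
\noindent
{\bf Lemma 2.}
{\em For any real $u_1,\dots,u_d$ there is an admissible $\xi$ with $\psi(u_i)\le\beta_\delta(\alpha)$ for all $i$.}

\smallskip
\noindent
{\em Proof.}
For a probability vector $p$, let
\[
F(t)=\sum_ip_i\,g_\Delta(t-u_i)
\]
and
\[
J=\min_\xi\sum_ip_i\psi(u_i)=\min_\xi\int_0^\Delta\xi F\,dt .
\]
The vectors $(\psi(u_i))_i$ form a compact convex set. By the minimax theorem it is therefore enough to show that $J\le\beta_\delta(\alpha)$ for all weights and positions.

Since $J$ is continuous, we can choose weights and positions modulo $\Delta$ that maximize it. Merge coincident points and discard zero weights, leaving $n\le d$ points.

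The function $F$ is elliptic, with periods $\Delta$ and $2\pi i$. Its poles are the $n$ points $u_i+i\pi$, which are double and have zero residue. So $F$ is nonconstant and takes each value $2n$ times per period cell. The minimizing $\xi$ is then unique up to null sets: it is the indicator of a set $\{F<c\}$. It jumps at $2q\le2n$ points of the circle. Also $J<\alpha$, because the constant $\xi\equiv\alpha$ is not the minimizer.

Now vary the weights and positions, so that $F_\epsilon=F+\epsilon\dot F+O(\epsilon^2)$. By uniqueness, the minimizers $\xi_\epsilon$ converge weakly to $\xi$. Thus
\[
J_\epsilon\ge J+\int\xi_\epsilon(F_\epsilon-F)=J+\epsilon\int\xi\dot F+o(\epsilon).
\]
Maximality of $J$ gives $\psi(u_i)=J$ and $\psi'(u_i)=0$. If $n<d$, we could also move weight to any new point $u$, which would give $\psi(u)\le J$ everywhere. This is impossible, as $\psi$ has mean $\alpha>J$. Hence $n=d$.

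A primitive of $g$ is $1/(1+e^{-u})$, which has residue $1$ at $i\pi$. So $\psi$ is elliptic with the same periods as $F$. Its poles are simple, have residues $\pm1$, and lie at the $2q$ jump points of $\xi$ shifted by $i\pi$.

Since $\psi-J$ has $d$ zeros of order at least two, we must have $q=d$. The $u_i$ are then exactly double zeros of $\psi-J$, and it has no others. Likewise, the zeros of $F-c$ are exactly the jump points. The elliptic function
\[
[\psi(t)-J]\,[F(t+i\pi)-c]
\]
therefore has no poles, and is a nonzero constant. It follows that $1/(\psi-J)$ has zero residue at each $u_i$, that is,
\begin{equation}
\psi(u_i+x)-J=a_ix^2+O(x^4),\qquad a_i\ne0 .
\label{nocubic}
\end{equation}

Consider $E(t)=\exp\int^t(\psi-J)$. It is meromorphic, with simple zeros and poles, and is multiplied by a constant under each period. It is locally injective except at the $u_i$. Put $Y=(E')^{-1/2}$ locally, and $V=Y''/Y$. Then $V$ is $-\frac12$ times the Schwarzian derivative of $E$, so it is elliptic with poles only at the $u_i$.

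By (\ref{nocubic}), at $t=u_i+x$ we have
\[
Y\propto x^{-1}+b_1x+b_2x^2+O(x^3),
\]
which gives
\begin{equation}
V=2x^{-2}-2b_1+O(x^2).
\label{V}
\end{equation}
The principal parts determine $V$ up to a constant. Thus $V(t)=2\sum_jU(t-u_j)+{\rm const}$, where
\[
U(x)=\sum_{m\in\mathbb Z}\frac{1}{4\sinh^2[(x+m\Delta)/2]} .
\]
There is no term linear in $x$ in (\ref{V}), so
\[
\sum_{j\ne i}U'(u_i-u_j)=0\qquad\text{for all }i .
\]

These are the conditions for a critical point of the energy $\sum_{i<j}U(u_j-u_i)$ on the convex domain $u_1<\dots<u_d<u_1+\Delta$. Since $U''>0$ on $(0,\Delta)$, the energy is strictly convex once $u_1$ is fixed. Equal spacing is a critical point by symmetry, and so it is the only one.

The maximizing points therefore have spacing $\delta$. Testing with a translate of the interval function $\xi$ used above gives $J\le\beta_\delta(\alpha)$. $\square$

\smallskip
Apply Lemma~2 to the logarithms of the eigenvalues of $X$. By (\ref{logder}), the resulting $f$ obeys $Xf'(X)\le\beta_\delta(\alpha)f(X)$. Because the $c_\mu$ are integers and $z=e^{\pm\Delta}$, Eq.~(\ref{quasi}) gives
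\[
f(z^{c_\mu}X)=e^{-\alpha s_1c_\mu}f(X).
\]
Lemma~1 with $z_\mu=z^{c_\mu}$ now reads
\[
{\cal W}^*_{\alpha s_1}\big(f(X)\big)\le\lambda\,\beta_\delta(\alpha)\,f(X).
\]
By (\ref{compare}), $\theta(\alpha s_1)\le\beta_\delta(\alpha)\theta(s_1)$. This completes the proof of the theorem.

The same argument explains the quantum advantage. For a classical process, $X$ is a vector with positive entries $x_i$. The analogue of Lemma~1 then holds for every concave $f$, with $f'$ the right derivative, because
\[
f(z^cx_j)-f(x_i)\le f'(x_i)\,(z^cx_j-x_i).
\]
Take $f$ piecewise linear, with kinks at the points $z^nx_i$, and with $xf'(x)=bf(x)$ at each kink. It is concave for $0<b<1$. It satisfies (\ref{quasi}) when $b$ is chosen so that
\[
\sum_{i=1}^d\ln\left[1+b\,(e^{\delta_i}-1)\right]=\alpha\Delta ,
\]
where the $\delta_i$ are the gaps between the $\ln x_i$ modulo $\Delta$. The summand is convex in $\delta_i$, so $b\le(e^{\alpha\delta}-1)/(e^\delta-1)$. With this ratio in place of $\beta_\delta(\alpha)$, the derivation of (\ref{cor}) gives $\theta(s)\ge dk_0(e^{-s/d}-1)$, which is the claim in example (ii). The gap between the classical and quantum bounds is thus the gap between concavity and operator concavity.

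Dimension alone therefore fixes how nearly linear a dynamical free energy can be, and how improbable a rare trajectory can be at a given mean rate. A measured violation of (\ref{cor}) certifies that a Markovian source has more than $d$ levels, whatever its unobserved channels. Our bounds hold at every $d$, but we have proved them optimal only for $d\to\infty$ at fixed $s/d$ or fixed $k/k_0$. They do not determine the exact extremal systems at finite $d$, or the smallest Mandel parameter at a single value of $s$.

\end{document}
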